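\documentclass[11pt, letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}

\title{The Stochastic Bellman Equation with Unbounded Returns up to the Critical Discount Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic dynamic programs with unbounded, correlated shocks and returns unbounded above and below, imposing no growth condition along feasible plans. Every such program has a critical discount factor. Below it, the value function is the unique solution of the Bellman equation in a class defined by transversality conditions, value iteration converges, and a stationary optimal plan exists. Above it, the finite horizon values grow exponentially or cease to be integrable. This extends the existence and uniqueness theorem of Rinc\'on-Zapatero to every discount factor at which its conclusion is possible, with at most one exception, and the exception cannot be removed. We also characterize continuity of the value function, and give a necessary and sufficient version of the fixed point theorem for local contractions. In an investment model that violates the usual growth conditions at every discount factor, our results give the exact range in which an optimal plan exists.
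\end{abstract}

\section{Introduction}

When returns are bounded, the value function of a discounted dynamic program is the only bounded solution of the Bellman equation, and it can be computed by iteration \citep{Blackwell,SLP}. Unbounded returns are usually treated with weighted norms \citep{Wessels,Boyd} or with local contractions \citep{RZRP,MV,MN}. \citet{RZ} extended local contractions to unbounded Markov shocks by allowing the contraction parameter to be an operator acting on a family of seminorms.\footnote{We refer to this paper as RZ and use the numbering of the 2019 preprint.} His main result, Theorem 3.5, gives existence, uniqueness and convergence of value iteration under a summability condition, (B6), on the absolute value of the maximal one-period return. The case of returns unbounded below is left there as a problem.

Lower bounds on the return are relaxed by \citet{JN} and \citet{MST}. \citet{PSYeh} work with a spectral radius condition and weighted norms, and show that their condition is necessary in finite models with positive rewards. In the additive model, the hypotheses of these papers and of RZ imply that the discounted positive parts of the returns have a finite expected sum along \emph{every feasible plan}. This is also the general convergence condition on which the theory of total reward decision processes rests; see \citet{Schal}, \citet{Feinberg} and \citet{Yu}. Order-theoretic methods use other hypotheses. They need a transversality condition along all feasible paths \citep{Kami}, stability of every policy operator \citep{PSYang}, or an order interval with a strict sub- or supersolution at one end \citep{Du,RS}.

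A condition along every feasible plan can be far from necessary, because it ignores what it costs to reach a state. A firm may be able to grow very fast, and then earn very large profits, only by paying even larger adjustment costs. Its problem can be well posed although the gains and the losses along some plans both have infinite sums. What is certainly necessary for the conclusion of RZ is that the \emph{optimal} finite horizon values remain bounded above in his seminorms.

We prove that this necessary condition is also sufficient for existence, uniqueness and convergence, except possibly at one discount factor $\beta_c$ (Theorems \ref{th:main} and \ref{th:critical}). No weight function, supersolution or lower bound is assumed, and the return may equal $-\infty$. The results contain Theorem 3.5 of RZ, also when it applies at $\beta_c$, and they remove its measurable selection hypothesis. Examples show that the exception at $\beta_c$ is real and that finiteness of the infinite horizon value would not be a sufficient hypothesis. In this generality the value function is only upper semicontinuous in the endogenous state. Theorem \ref{th:cont} says when it belongs to the space of continuous functions used by RZ.

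The proof uses summation by parts. If $\beta<\gamma$, the lifetime utility of a plan at the discount factor $\beta$ is a geometric average of its finite horizon utilities at $\gamma$, and each of these is at most the corresponding optimal value. This comparison keeps all cancellation between gains and losses. It leads to a modified value iteration which decreases up to a summable error, so that the compactness argument of negative programming \citep{Schal} applies to it. Two related ideas should be mentioned. \citet{HHW} use increasing time weights to control the tails of absolute returns, and \citet{Mair} use Ces\`aro averages of finite horizon costs in undiscounted deterministic control under a dissipativity assumption.

Section \ref{sec:local} determines the exact reach of the local contraction theorem. Section \ref{sec:bellman} contains the results on the Bellman equation, and Section \ref{sec:appl} applies them to investment with adjustment costs. Section \ref{sec:concl} concludes. Auxiliary proofs are in Appendix \ref{app:proofs} and counterexamples in Appendix \ref{app:ex}.

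\section{Local Contractions: An Exact Condition}\label{sec:local}

We recall the framework of RZ. Let $A$ be an index set and order $\R_+^A$ pointwise. Let $C\subseteq\R_+^A$ be closed under sums and contain every nonnegative function that lies below one of its elements. Let $L:C\to C$ be monotone and subadditive, with $L0=0$, and suppose that
\begin{equation}\label{eq:sup}
d_k\uparrow d\in C\quad\Longrightarrow\quad Ld\le\sup\nolimits_k Ld_k .
\end{equation}
These properties follow from assumptions (I)--(V) of RZ. Let $F$ be a Hausdorff, sequentially complete space whose topology is given by pseudometrics $\{d_a\}_{a\in A}$, and write $d^{x,y}(a)=d_a(x,y)$. A map $T:F\to F$ is an \emph{$L$-local contraction} if $d^{x,y}\in C$ and $d^{Tx,Ty}\le Ld^{x,y}$ for all $x,y\in F$.

Theorem 2.5 of RZ gives a fixed point if $d^{x_0,Tx_0}\le r\in C$ and $\sum_t L^tr<\infty$. To replace the last condition, define
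\[
s_0=0,\qquad s_{k+1}=r+Ls_k,\qquad e_n=\sup\nolimits_k L^ns_k\in[0,\infty]^A .
\]
The sufficiency part of the next theorem is an instance of the majorant method of Kantorovich and \citet{Waz}; see \citet{Zab}, and \citet{Cevik} for recent results under summability. Our contribution is the converse.

\begin{theorem}\label{th:local}
For $r\in C$ the following are equivalent.
\begin{enumerate}[(a)]
\item $e_n\to0$ pointwise on $A$.
\item Every $L$-local contraction $T$, on any space $F$ as above, such that $d^{x_0,Tx_0}\le r$ for some $x_0$, has a fixed point.
\end{enumerate}
Under (a), $T^nx_0$ converges to a fixed point $x^*$, and $d^{T^nx_0,x^*}\le e_n$. Moreover, $T^nx\to x^*$ whenever $L^nd^{x_0,x}\to0$, and in particular whenever $d^{x_0,x}\le e_0$.
\end{theorem}

\begin{proof}
The sequence $s_k$ increases, and induction on $m$ gives
\begin{equation}\label{eq:s}
L^ms_k\le s_{m+k}\le s_m+L^ms_k .
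\end{equation}
In particular, $e_n$ decreases. If $d\in C$ and $d\le e_n$, then $\min(d,L^ns_k)\uparrow d$, so $Ld\le e_{n+1}$ by \eqref{eq:sup}.

Assume (a) and put $x_n=T^nx_0$. Induction gives $d^{x_0,x_k}\le s_k$, whence $d^{x_n,x_{n+k}}\le e_n$. Thus $x_n$ converges to some $x^*$, and $d^{x_n,x^*}\le e_n$. It follows that $d^{x_{n+1},Tx^*}\le e_{n+1}$, so $Tx^*=x^*$. Finally, $d^{x_n,T^nx}\le L^nd^{x_0,x}$, and this is at most $e_n$ if $d^{x_0,x}\le e_0$.

If (a) fails, there are $a\in A$ and $\varepsilon>0$ with $e_n(a)>\varepsilon$ for all $n$. For integers $0\le i\le j$ put $\delta^{i,j}=\delta^{j,i}=L^is_{j-i}$. Apply $L^i$ to \eqref{eq:s} and to $s_{j-i}\le s_{k-i}$. For $i\le j\le k$ this gives
\[
\max(\delta^{i,j},\delta^{j,k})\le\delta^{i,k}\le\delta^{i,j}+\delta^{j,k}.
\]
So $\delta$ is a family of pseudometrics on $\{0,1,\dots\}$. Let $F$ be the Hausdorff space obtained by identifying $i$ and $j$ when $\delta^{i,j}=0$. Since $\delta^{i+1,j+1}=L\delta^{i,j}$ and $L0=0$, the shift $i\mapsto i+1$ induces an $L$-local contraction of $F$, and $\delta^{0,1}=r$.

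For every $i$ we have $\delta^{i,j}(a)>\varepsilon$ for all large $j$. Hence a Cauchy sequence of integers is bounded, has a constant subsequence, and converges. So $F$ is sequentially complete. A fixed point $i$ would give $\delta^{i,j}=0$ for all $j\ge i$, which is impossible. Thus (b) fails.
\end{proof}

Since $e_n\le\sum_{t\ge n}L^tr$, summability implies (a). The converse is false: if $A$ is a singleton and $Ld=d/(1+d)$, then $L^nr=r/(1+nr)$, while $e_n\le1/n$.

\section{The Bellman Equation and the Critical Discount Factor}\label{sec:bellman}

Let $X$ be the endogenous state space, $Z$ the shock space, $\Gamma(x,z)\subseteq X$ the set of feasible next states, and $U$ the one-period return, defined on $\Omega=\{(x,y,z):y\in\Gamma(x,z)\}$. The standing hypotheses are the following.
\begin{enumerate}[{(A}1{)}]
\item $X\subseteq\R^l$ and $Z\subseteq\R^k$ are Borel sets, $Q_z(dz')$ is a Borel transition probability on $Z$, and $0<\beta<1$.
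\item $\Omega$ is a Borel set. For each $z$, the correspondence $\Gamma(\cdot,z)$ is upper hemicontinuous, with nonempty compact values.
\item $U:\Omega\to[-\infty,\infty)$ is Borel. For each $z$, it is upper semicontinuous (usc) in $(x,y)$.
\end{enumerate}
We call the model \emph{continuous} if, in addition, $U$ is real valued and $\Gamma(\cdot,z)$ and $U(\cdot,\cdot,z)$ are continuous for each $z$. A model satisfying (B1)--(B5) of RZ is continuous.

Let $\cK$ be the family of nonempty compact subsets of $X$. For $K\in\cK$, $z\in Z$ and a Borel function $f$ on $X\times Z$, put\footnote{The integrand is universally measurable, since its strict upper level sets are projections of Borel sets.}
\[
p_{K,z}(f)=\int_Z\sup_{x\in K}|f(x,z')|\,Q_z(dz'),\qquad
\|f\|_{K,z}=p_{K,z}(f)+\sup_{x\in K}|f(x,z)| .
\]
The space $E$ of RZ consists of the real Borel functions that are continuous in $x$ and have all $p_{K,z}(f)$ finite. We work in the larger convex cone
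\[
\cS=\{f:X\times Z\to[-\infty,\infty)\ :\ f\text{ Borel, usc in }x,\ p_{K,z}(f^+)<\infty\text{ for all }K,z\}.
\]
Functions that agree almost everywhere are not identified. For $f\in\cS$ and $a>0$ let
\[
Mf(y,z)=\int_Zf(y,z')Q_z(dz'),\qquad
B_af(x,z)=\max_{y\in\Gamma(x,z)}\{aU(x,y,z)+\beta Mf(y,z)\}.
\]
The Bellman operator is $T=B_1$, and the Bellman equation is $f=Tf$. We write $\psi=T0$, and $T_\gamma$ for the Bellman operator with $\beta$ replaced by $\gamma>0$.

\begin{lemma}\label{lem:reg}
Let $f\in\cS$ and $a>0$. Then $Mf$ and $B_af$ are Borel, usc in the first variable, and never $+\infty$. The maximum defining $B_af$ is attained by a Borel selection of $\Gamma$. For $K\in\cK$, the set $\Gamma(K,z)$ is compact and
\begin{equation}\label{eq:onestep}
\max_{x\in K}(B_af)^+(x,z)\le a\max_{x\in K}\psi^+(x,z)+\beta\,p_{\Gamma(K,z),z}(f^+).
\end{equation}
\end{lemma}

In particular, $B_af\in\cS$ whenever it lies below an element of $\cS$. We use this without further comment. The operators $B_a$ are monotone, and for $a,b,c>0$
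\begin{equation}\label{eq:sub}
B_{a+b}(f+g)\le B_af+B_bg,\qquad B_{ca}(cf)=cB_af .
\end{equation}

A plan $\pi$ from $(x_0,z_0)$ is a sequence of Borel choices $x_{t+1}=\pi_t(z_1,\dots,z_t)\in\Gamma(x_t,z_t)$, $t\ge0$. We write $U_t=U(x_t,x_{t+1},z_t)$. For a Borel function $\Phi:Z^n\to[-\infty,\infty)$, expectation means the iterated integral
\[
\E\,\Phi=\int Q_{z_0}(dz_1)\cdots\int Q_{z_{n-1}}(dz_n)\,\Phi(z_1,\dots,z_n).
\]
It is defined when, at each stage and for all values of the earlier shocks, the integrand has an integrable positive part. Such functions form a convex cone which contains every Borel function lying below one of its elements. On this cone $\E$ is additive, monotone and positively homogeneous. By Fubini's theorem, it agrees with the ordinary expectation whenever both exist. Put
\[
u_n(\pi;f)=\E\Big[\sum_{t<n}\beta^tU_t+\beta^nf(x_n,z_n)\Big],\qquad
u(\pi)=\lim_{n\to\infty}u_n(\pi;0),\qquad v(x_0,z_0)=\sup_\pi u(\pi).
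\]
Lifetime utility is thus the limit of expected partial sums, as in \citet{SLP}. Its existence will be part of the conclusion.

Assumption (B6) of RZ asks for nonnegative functions $l_t\in E$ such that, for all $x$, $z$ and $K$,
\begin{equation}\tag{B6}
l_0\ge|\psi|,\qquad l_{t+1}(x,z)\ge\beta\,p_{\Gamma(x,z),z}(l_t),\qquad R_0(K,z):=\sum_{t\ge0}p_{K,z}(l_t)<\infty .
\end{equation}
The solution is then found in the ball $V(0,R_0)=\{f\in E:p_{K,z}(f)\le R_0(K,z)\text{ for all }K,z\}$. Condition (B6) forces $\beta^t\E|\psi(x_t,z_t)|\to0$ along every plan. Using Theorem \ref{th:local} at the initial point $0$ does not remove this restriction.\footnote{The operator of RZ is $(Lp)(K,z)=\beta\int\max_{x\in K}p(\Gamma(x,z'),z')Q_z(dz')$. With $r(K,z)=p_{K,z}(\psi)$, induction gives $e_n(K,z_0)\ge L^nr(K,z_0)\ge\beta^n\E|\psi(x_{n+1},z_{n+1})|$ for every plan with $x_1\in K$.} We use instead a one-sided condition on optimal values.

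\begin{enumerate}
\item[(A4)] There is $\gamma>\beta$ such that $T_\gamma^n0\in\cS$ for all $n$ and
\[
\sum_{n\ge1}(\beta/\gamma)^n\,p_{K,z}\big((T_\gamma^n0)^+\big)<\infty\qquad\text{for all }K\in\cK,\ z\in Z .
\]
\end{enumerate}
Given such a $\gamma$, put $\theta=\beta/\gamma$ and $H_nf=\theta^nT_\gamma^nf$, and define
\begin{align*}
\cU&=\{f\in\cS:\ H_nf\in\cS\text{ for all }n,\text{ and }p_{K,z}((H_nf)^+)\to0\text{ for all }K,z\},\\
\cV&=\{f\in\cU:\ \liminf\nolimits_n u_n(\pi;f)\ge u(\pi)\text{ for every initial state and plan }\pi\}.
\end{align*}
The condition defining $\cU$ limits growth from above. The one defining $\cV$ is void for plans with $u(\pi)=-\infty$. For the other plans, when the terms are integrable, it is the familiar transversality condition $\liminf_n\beta^n\E f(x_n,z_n)\ge0$. Explicit subsets of $\cV$ are given in Lemma \ref{lem:class} and Proposition \ref{prop:suff}.

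\begin{theorem}\label{th:main}
Assume (A1)--(A4).
\begin{enumerate}[(a)]
\item The limit $u(\pi)\in[-\infty,\infty)$ exists for every plan. The value function $v$ is the unique solution of the Bellman equation in $\cV$, and the greatest solution in $\cU$.
\item $T^nf\to v$ pointwise for every $f\in\cV$, and $0\in\cV$.
\item The correspondence $\Gamma^*(x,z)=\arg\max_{y\in\Gamma(x,z)}\{U(x,y,z)+\beta Mv(y,z)\}$ has nonempty compact values and a Borel selection. Every plan with $x_{t+1}\in\Gamma^*(x_t,z_t)$ for all $t$ is optimal. If $v(x_0,z_0)>-\infty$, every optimal plan has this property almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\kappa=(1-\theta)/\theta$ and $h_n=H_n0$. Note that $H_{n+1}f=B_{\theta^{n+1}}H_nf$. By (A4) and \eqref{eq:onestep},
\begin{equation}\label{eq:norms}
\sum_n\|h_n^+\|_{K,z}<\infty,\qquad\text{and}\qquad\|(H_nf)^+\|_{K,z}\to0\quad\text{for }f\in\cU .
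\end{equation}
For each $z$, the series $\rho_n=\kappa\sum_{m>n}h_m^+$ therefore converges uniformly on compact subsets of $X$. Hence $\rho_n\in\cS$ and $\|\rho_n\|_{K,z}\to0$.

\medskip
\emph{Step 1. An almost decreasing iteration.} Define $W_0=0$ and $W_{n+1}=B_{1-\theta^{n+1}}W_n$. We claim that
\begin{equation}\label{eq:W}
W_{n+1}\le W_n+\kappa h_{n+1},\qquad\text{and}\qquad T^nf\le W_n+H_nf\quad\text{for }f\in\cU .
\end{equation}
We have $W_1=(1-\theta)\psi=\kappa h_1$. Suppose that the first inequality holds for $n$. Since $1-\theta^{n+2}=(1-\theta^{n+1})+\kappa\theta^{n+2}$, \eqref{eq:sub} gives
\[
W_{n+2}\le B_{1-\theta^{n+1}}W_n+\kappa B_{\theta^{n+2}}h_{n+1}=W_{n+1}+\kappa h_{n+2}.
\]
The second inequality follows in the same way from $1=(1-\theta^{n+1})+\theta^{n+1}$. These inductions also show that $W_n$ and $T^nf$ lie in $\cS$.

By \eqref{eq:W}, the sequence $W_n+\rho_n$ decreases. Its limit $W$ belongs to $\cS$, and $W_n\to W$ pointwise.

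\medskip
\emph{Step 2. $TW=W$.} Fix $(x,z)$, let $c=\psi^+(x,z)$, and consider on $\Gamma(x,z)$ the usc functions
\[
\varphi_n(y)=(1-\theta^{n+1})U(x,y,z)+\theta^{n+1}c+\beta M(W_n+\rho_n)(y,z).
\]
They decrease in $n$ because $U(x,y,z)\le c$. By monotone convergence their limit is $U+\beta MW$. For a decreasing sequence of usc functions on a compact set, the maxima converge to the maximum of the limit, since the upper level sets are nested and compact. So $\max\varphi_n\to TW(x,z)$. On the other hand,
\[
W_{n+1}(x,z)\le\max\varphi_n\le W_{n+1}(x,z)+\theta^{n+1}c+\beta\,p_{\Gamma(x,z),z}(\rho_n),
\]
so $\max\varphi_n\to W(x,z)$.

\medskip
\emph{Step 3. $W\in\cU$.} Let $r_n=\kappa\sum_{m>n}h_m$, with the signs retained. This function is the decreasing limit of $\kappa\sum_{n<m\le N}h_m+\rho_N$ as $N\to\infty$. Hence $r_n\in\cS$ and $Mr_n=\kappa\sum_{m>n}Mh_m$. Since $\kappa\sum_{m>n}\theta^{m+1}=\theta^{n+1}$, for $y\in\Gamma(x,z)$ we get
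\begin{align*}
\theta^{n+1}U(x,y,z)+\beta Mr_n(y,z)&=\kappa\sum_{m>n}\big\{\theta^{m+1}U(x,y,z)+\beta Mh_m(y,z)\big\}\\
&\le\kappa\sum_{m>n}h_{m+1}(x,z)=r_{n+1}(x,z).
\end{align*}
That is, $B_{\theta^{n+1}}r_n\le r_{n+1}$. By \eqref{eq:W}, $W\le r_0$. Induction gives
\begin{equation}\label{eq:HW}
H_nW\le r_n\le\rho_n ,
\end{equation}
and so $W\in\cU$.

\medskip
\emph{Step 4. Lifetime utility.} Let $a_1,\dots,a_n>0$, and suppose that $f_0=f$ and $f_j=B_{a_j}f_{j-1}$ all lie in $\cS$. Then, for every plan, the expectation below is defined and
\begin{equation}\label{eq:back}
\E\Big[\sum_{t<n}a_{n-t}\beta^tU_t+\beta^nf(x_n,z_n)\Big]\le f_n(x_0,z_0).
\end{equation}
Indeed, after integration in $z_n$ the last two terms are at most $\beta^{n-1}f_1(x_{n-1},z_{n-1})$, and one continues backwards. Equality holds if the plan chooses a maximizer at every stage. For $f\in\cU$ it follows that $u_n(\pi;f)\le T^nf(x_0,z_0)$ and
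\[
A_n(\pi;f):=\E\Big[\sum_{t<n}\theta^{n-t}\beta^tU_t+\beta^nf(x_n,z_n)\Big]\le H_nf(x_0,z_0).
\]
Write $A_n(\pi)=A_n(\pi;0)$ and $\sigma_n(\pi)=\kappa\sum_{m=1}^nA_m(\pi)$. Since $\kappa\sum_{m=t+1}^n\theta^{m-t}=1-\theta^{n-t}$, additivity and \eqref{eq:back} yield
\begin{equation}\label{eq:abel}
\sigma_n(\pi)=\E\sum_{t<n}(1-\theta^{n-t})\beta^tU_t\le W_n(x_0,z_0),\qquad
u_n(\pi;f)=\sigma_n(\pi)+A_n(\pi;f).
\end{equation}
By \eqref{eq:norms}, $\sum_mA_m(\pi)^+<\infty$, so $\sigma_n(\pi)$ has a limit in $[-\infty,\infty)$. If the limit is finite, then $A_n(\pi)\to0$. If it is $-\infty$, then $u_n(\pi;0)\to-\infty$, because $A_n(\pi)^+\to0$. In both cases $u(\pi)$ exists and
\begin{equation}\label{eq:u}
u(\pi)=\kappa\sum_{m\ge1}A_m(\pi)\le W(x_0,z_0).
\end{equation}

\medskip
\emph{Step 5. $W=v$.} By Lemma \ref{lem:reg}, the maximizers in $TW$ form nonempty compact sets and admit a Borel selection. Let $\pi$ be any plan that always chooses such a maximizer. By Step 2, \eqref{eq:abel} and \eqref{eq:HW},
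\begin{equation}\label{eq:greedy}
W(x_0,z_0)=u_n(\pi;W)\le\sigma_n(\pi)+\rho_n(x_0,z_0).
\end{equation}
Letting $n\to\infty$ gives $W(x_0,z_0)\le u(\pi)$. In view of \eqref{eq:u}, $W=v$ and $\pi$ is optimal.

\medskip
\emph{Step 6. $v\in\cV$.} For any plan $\pi$, let $\pi^{z_1}$ be its continuation from $(x_1,z_1)$. For $m\ge0$, with $A_0=0$,
\[
A_{m+1}(\pi)=\theta^{m+1}U_0+\beta\int A_m(\pi^{z_1})\,Q_{z_0}(dz_1).
\]
We have $A_m(\pi^{z_1})\le h_m^+(x_1,z_1)$, and the sum of these bounds is integrable. So we may sum under the integral, and \eqref{eq:u} gives
\[
u(\pi)=U_0+\beta\int u(\pi^{z_1})\,Q_{z_0}(dz_1).
\]
Also $u_{n+1}(\pi;v)=U_0+\beta\int u_n(\pi^{z_1};v)\,Q_{z_0}(dz_1)$ and $u_0(\pi;v)=v(x_0,z_0)\ge u(\pi)$. By induction, $u_n(\pi;v)\ge u(\pi)$ for all $n$ and all plans. Hence $v\in\cV$.

\medskip
\emph{Step 7. Convergence and uniqueness.} If $f\in\cU$, then $\limsup_nT^nf\le v$ by \eqref{eq:norms} and \eqref{eq:W}. If $f\in\cV$ and $\pi$ is optimal, then
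\[
\liminf_nT^nf(x_0,z_0)\ge\liminf_nu_n(\pi;f)\ge v(x_0,z_0).
\]
Clearly $0\in\cV$. This proves (b), and taking $f=Tf$ completes (a).

Finally, let $\pi$ be optimal and $v(x_0,z_0)$ finite. Then $u(\pi)\le u_n(\pi;v)\le v(x_0,z_0)$ shows that $u_n(\pi;v)$ is finite and constant in $n$. After integration in $z_{n+1}$, the integrand of $u_{n+1}(\pi;v)$ is that of $u_n(\pi;v)$ with $v(x_n,z_n)$ replaced by $U_n+\beta Mv(x_{n+1},z_n)\le v(x_n,z_n)$. Two ordered functions with the same finite iterated integral are finite and equal almost surely. Hence $x_{n+1}\in\Gamma^*(x_n,z_n)$ almost surely.
\end{proof}

The function $v$ does not depend on $\gamma$. So uniqueness and convergence hold in the union of the classes $\cV$ over all $\gamma$ that satisfy (A4).

We now show that (A4) is necessary for bounded value iteration, apart from one discount factor. Keep $(X,Z,\Gamma,Q,U)$ fixed and let
\[
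I=\Big\{\gamma>0:\ T_\gamma^n0\in\cS\text{ for all }n,\ \ \sup_np_{K,z}\big((T_\gamma^n0)^+\big)<\infty\text{ for all }K,z\Big\}.
\]
The \emph{critical discount factor} is $\beta_c=\sup I\in[0,\infty]$, with $\sup\emptyset=0$. If $T^n0$ converges in $E$, as in the conclusion of RZ, then $\beta\in I$.

\begin{theorem}\label{th:critical}
Assume only (A1)--(A3).
\begin{enumerate}[(a)]
\item If $\beta<\beta_c$, then (A4) and all the conclusions of Theorem \ref{th:main} hold.
\item If (A4) holds, then $\beta\in I$.
\item If $\beta>\beta_c$, then either $p_{K,z}((T^n0)^+)=\infty$ for some $n,K,z$, or
\[
\sup_{K,z}\ \limsup_{n\to\infty}\ p_{K,z}\big((T^n0)^+\big)^{1/n}\ge\beta/\beta_c>1,
\]
where $\beta/0=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take $\gamma\in I$ with $\gamma>\beta$. For (b), \eqref{eq:W} gives $T^n0\le\rho_0+h_n^+$. If both alternatives in (c) fail, choose $\lambda\in(1,\beta/\beta_c)$ larger than the displayed supremum. By the root test, (A4) holds at the discount factor $\beta/\lambda$, with $\gamma=\beta$. By (b), $\beta/\lambda\in I$, although $\beta/\lambda>\beta_c$.
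\end{proof}

The next lemma identifies elements of $\cV$ without reference to plans. Part (b) is a convexity argument of the kind used by \citet{Whittle} and \citet{Yu}.

\begin{lemma}\label{lem:class}
Assume (A1)--(A4).
\begin{enumerate}[(a)]
\item If $g\in\cU$, $f\in\cS$ and $f\le g+c$ for a constant $c$, then $f\in\cU$.
\item If $f,g\in\cU$, $c>0$, and either $f+cg\ge0$ or $f+cg\ge(1+c)v$, then $f\in\cV$.
\end{enumerate}
In particular, $\cV$ contains all bounded elements of $\cS$.
\end{lemma}

Even in a continuous model, $v$ may be discontinuous in $x$ at every discount factor (Example \ref{ex:disc}). The following result gives the exact condition for $v\in E$, and shows that the remaining conclusions of RZ then follow.

\begin{theorem}\label{th:cont}
Let the model be continuous and satisfy (A4). Then $v\in E$ if and only if there is $f_0\in E\cap\cV$ with $f_0\le Tf_0$. This holds, in particular, if $\psi$ is bounded below.

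If $v\in E$, then $\Gamma^*(\cdot,z)$ is upper hemicontinuous for every $z$. Moreover, $\|T^nf-v\|_{K,z}\to0$ for all $K,z$ whenever $f\in\cU$ and $f+cg\ge0$ for some $g\in\cU$ and $c>0$.
\end{theorem}

\begin{proof}
If $v\in E$, take $f_0=v$. For the converse, note that $f\in E$ makes $Mf$ continuous in its first variable, by dominated convergence. Then $Tf$ is continuous in $x$, by Berge's maximum theorem. Since $f_0\le T^nf_0\uparrow v\in\cS$, induction gives $T^nf_0\in E$. Hence $v$ is lower semicontinuous in $x$ as well as usc, and $v\in E$. If $\psi\ge-b$, the constant $f_0=-b/(1-\beta)$ has the required properties.

Let $v\in E$. Berge's theorem gives the claim about $\Gamma^*$. In the notation of the proof of Theorem \ref{th:main}, the functions $\Delta_n=W_n+\rho_n-v$ belong to $\cS$ and decrease to $0$. By Dini's theorem for usc functions and dominated convergence, $\|\Delta_n\|_{K,z}\to0$. By \eqref{eq:W},
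\begin{equation}\label{eq:upper}
T^nf-v\le\Delta_n+(H_nf)^+\qquad\text{for }f\in\cU .
\end{equation}
For a plan that follows $\Gamma^*$, \eqref{eq:abel} and \eqref{eq:greedy} give $v-\rho_n\le\sigma_n\le v+\Delta_n$ at the initial state. Thus $\kappa A_n=\sigma_n-\sigma_{n-1}\ge-\rho_n-\Delta_{n-1}$. Since $T^n0\ge\sigma_n+A_n$,
\begin{equation}\label{eq:lower}
T^n0-v\ge-\rho_n-(\rho_n+\Delta_{n-1})/\kappa .
\end{equation}
If $f+cg\ge0$, then \eqref{eq:sub} and induction give $(1+c)T^n0\le T^nf+cT^ng$. Applying \eqref{eq:upper} to $g$, we obtain
\[
T^nf-v\ge(1+c)(T^n0-v)-c\big(\Delta_n+(H_ng)^+\big).
\]
Together with \eqref{eq:norms}, \eqref{eq:upper} and \eqref{eq:lower}, this proves the convergence.
\end{proof}

If a solution $f\in\cS$ satisfies $f\ge-b$ with $b\ge0$, then $T^n0\le f+b$, so $\beta\in I$. Consequently, \emph{in a continuous model with $\psi$ bounded below and $\beta\ne\beta_c$, the Bellman equation has a solution in $E$ that is bounded below if and only if $\beta<\beta_c$.}

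We end the section with two ways to check (A4). The second shows that Theorem 3.5 of RZ is a special case of our results.\footnote{RZ identifies functions whose difference has all seminorms $p_{K,z}$ equal to zero. Two such functions have the same image under $T$, so uniqueness in that sense also follows from $T^nf\to v$. Under (B6), $\sum_t\beta^t\E U_t^+<\infty$, so $u(\pi)$ is also the expectation of the infinite sum.}

\begin{proposition}\label{prop:suff}
Assume (A1)--(A3).
\begin{enumerate}[(a)]
\item Let $0\le w\in\cS$ and $T_\gamma w\le w$. Then $\gamma\in I$. If $\beta<\gamma$, then (A4) holds, and $\cV$ contains every $f\in\cS$ with $-c(1+w)\le f\le w+c$ for some $c>0$.
\item Let the model be continuous and satisfy (B6). Then (A4) holds for every $\gamma>\beta$, and $v\in V(0,R_0)$. For every $c>0$, each $f\in V(0,cR_0)$ belongs to $\cV$ and satisfies $\|T^nf-v\|_{K,z}\to0$ for all $K,z$.
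\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $T_\gamma^n0\le T_\gamma^nw\le w$, so $\gamma\in I$. If $\beta<\gamma$, then $H_nw\le\theta^nw$, so $w\in\cU$. Apply Lemma \ref{lem:class} with $g=1+w$.

(b) Let $f\in V(0,cR_0)$ with $c\ge0$. We claim that, for $n\ge1$,
\begin{equation}\label{eq:B6}
H_nf\le\sum_{t<n}\theta^{n-t}l_t+c\sum_{t\ge n}l_t .
\end{equation}
For $n=1$ this follows from $H_1f(x,z)\le\theta\psi(x,z)+c\beta R_0(\Gamma(x,z),z)$ and (B6). The inductive step follows from $U(x,y,z)\le l_0(x,z)$ and $\beta Ml_t(y,z)\le l_{t+1}(x,z)$ for $y\in\Gamma(x,z)$.

With $f=0$ and $c=0$, \eqref{eq:B6} bounds the series in (A4) by $\theta R_0(K,z)/(1-\theta)$. For general $c$ it gives $f\in\cU$, and likewise $-f\in\cU$. Hence $f\in\cV$ by Lemma \ref{lem:class}(b).

Induction also gives $T^n0\in E$ and $|T^{n+1}0-T^n0|\le l_n$. Therefore
\[
\max_{x\in K}|T^{n+2}0-T^{n+1}0|(x,z)\le\beta\,p_{\Gamma(K,z),z}(l_n),
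\]
which is summable. So $v$ is continuous in $x$ and $|v|\le\sum_tl_t$, whence $v\in V(0,R_0)$. Theorem \ref{th:cont}, with $g=-f$, gives the convergence.
\end{proof}

\section{Application: Investment with Adjustment Costs}\label{sec:appl}

Consider a firm with constant returns and convex adjustment costs, in the tradition of \citet{Hayashi}. Capital is $x\in X=\R_+$ and profit per unit of capital is $z\in Z\subseteq\R_+$. Assume (A1)--(A3), $\Gamma(0,z)=\{0\}$, $U(0,0,z)\le0$, and, for some $b>0$,
\begin{equation}\label{eq:firm}
U(x,y,z)\le zx-\frac{b\,y^2}{2x}\qquad\text{for }x>0 .
\end{equation}
The inequality leaves room for fixed costs and for penalties that are unbounded below. No bound is placed on the feasible growth rates, and investment may be irreversible. We write $Qm(z)=\int m\,dQ_z$.

\begin{theorem}\label{th:firm}
\begin{enumerate}[(a)]
\item If a Borel function $m:Z\to\R_+$ satisfies $m(z)\ge z+(\gamma Qm(z))^2/(2b)$ for all $z$, where $\gamma>0$, then $\beta_c\ge\gamma$.
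\item Suppose that equality holds in \eqref{eq:firm} and $U(0,0,z)=0$. Let the shocks be i.i.d.\ with finite mean $\mu>b/2$, and let $\Gamma(x,z)=[0,x(G+x)]$ with $G\ge\sqrt{2\mu/b}$. Then
\[
\beta_c=\sqrt{b/(2\mu)} .
\]
For $\beta<\beta_c$, Theorems \ref{th:main} and \ref{th:cont} apply and $v=(z+q_-)x$, where $q_-<q_+$ are the roots of $q=\beta^2(\mu+q)^2/(2b)$. From any $x_0>0$, the value is finite but not attained if $\beta=\beta_c$, and it is infinite if $\beta>\beta_c$.\footnote{For $\beta\ge\beta_c$, lifetime utility may be read as either the upper or the lower limit of $u_n(\pi;0)$.}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $w=m(z)x\in\cS$ and $g=y/x$. Then
\[
T_\gamma w\le x\max_{g\ge0}\{z-bg^2/2+\gamma g\,Qm(z)\}\le w,
\]
and Proposition \ref{prop:suff}(a) applies.

(b) The model is continuous and $\psi=zx\ge0$. Let $\beta_*=\sqrt{b/(2\mu)}$ and $\phi(q)=\beta^2(\mu+q)^2/(2b)$. Part (a) with $m=z+\mu$ gives $\beta_c\ge\beta_*$. Whenever $0\le\beta(\mu+q)/b\le G$, the operator $T$ maps $(z+q)x$ to $(z+\phi(q))x$. For $\beta\le\beta_*$ this condition holds on $[0,\mu]$, and $\phi(\mu)\le\mu$. Hence $T^n0=(z+\phi^n(0))x\uparrow(z+q_-)x$.

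At a discount factor $\gamma>\beta_*$, the constant growth factor $g=1/\gamma$ is feasible. At each date $t\ge1$ it yields the expected discounted return $x_0(\mu-b/(2\gamma^2))>0$. So the value is infinite and $\gamma\notin I$. Thus $\beta_c=\beta_*$.

Let $\beta=\beta_*$, and write $x_{t+1}=g_tx_t$. Each $x_t$ is bounded by a constant. Completing the square and summing gives
\[
u_n(\pi;0)=(z_0+\mu)x_0-\frac b2\sum_{t<n}\beta^t\,\E\big[x_t(g_t-1/\beta)^2\big]-2\mu\beta^n\,\E x_n\qquad(n\ge1).
\]
Constant growth factors $g\uparrow1/\beta$ show that the value is $(z_0+\mu)x_0$. A plan attaining it must have $x_{t+1}=x_t/\beta$ almost surely for all $t$. But then the last term equals $-2\mu x_0$ for all $n$, so the value is not attained.
\end{proof}

Part (a) covers correlated shocks. Let $z'=z^\rho\omega$ on $Z=(0,\infty)$, with $0\le\rho\le1/2$ and $\omega>0$ i.i.d.\ with finite mean $\eta$, for instance lognormal. For $m=2(1+z)$ we have $Qm\le2(1+\eta)\sqrt{1+z}$, and so $\beta_c\ge\sqrt{b/2}\,/(1+\eta)$.

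In part (b), the usual growth conditions fail at \emph{every} discount factor. Under maximal growth $x_t$ is doubly exponential, so $\beta^t\E\psi(x_t,z_t)\to\infty$ and (B6) fails. Now start from a large $x_0$ and alternate maximal growth with $g=\sqrt{\mu/b}$. Capital is still doubly exponential, and $\E U_t=\mu x_t/2$ at every second date. So $\sum_t\beta^t\E U_t^+=\infty$, and the general convergence condition fails as well.

The uniqueness class is also sharp in this model. Let $\beta<\beta_c$. If $q_-<q<q_+$, then $\phi(q)<q$, so $m=z+q$ satisfies (a) with some $\gamma>\beta$. By Proposition \ref{prop:suff}(a), every function $(z+q)x$ with $q<q_+$ therefore lies in $\cV$ for a suitable $\gamma$. On the other hand, $\mu+q_+\le2b/\beta^2$, so $(z+q_+)x$ is a second solution of the Bellman equation if $G\ge2/\beta$.

When a strict supersolution and a comparable lower bound are available, as in (b), one can also use the theorem of \citet{Du} on convex operators. Theorem \ref{th:main} needs neither. To see the difference, add to the return in (b) an exogenous cash flow $\zeta\in\R$ with $\zeta'=\xi\zeta$. Here $\xi$ is i.i.d.\ normal with mean one, independent of the profit shocks. This adds $\zeta\sum_{t<n}\gamma^t$ to $T_\gamma^n0$, so (A4) still holds for all $\beta<\beta_*$. If $w\ge0$ and $Tw\le w$, induction at $x=0$ gives $w\ge\zeta\sum_{t<n}(\beta\E\xi^+)^t$ for all $\zeta>0$ and all $n$. If the variance of $\xi$ is so large that $\beta\E\xi^+\ge1$, there is no finite nonnegative supersolution at all.

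\section{Conclusions}\label{sec:concl}

For all discount factors but one, the finite horizon optimal values decide whether the dynamic program can be solved by value iteration from zero in the framework considered here. If they are bounded above in the seminorms $p_{K,z}$, then lifetime utility is well defined, the value function is the unique solution of the Bellman equation in $\cV$, and a stationary optimal plan exists. Otherwise they grow exponentially or cease to be integrable.

At the critical discount factor, boundedness does not decide the matter (Theorem \ref{th:firm}(b) and Example \ref{ex:crit}). There (A4) is a sufficient condition that includes (B6). We do not claim that it is necessary, and conditions such as those of \citet{Schal} may apply at that one value when (A4) does not.

\appendix

\section{Proofs of auxiliary results}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
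The function $Mf=Mf^+-Mf^-$ is Borel because $Q$ is a Borel kernel, and $Mf^+$ is finite. If $y_n\to y$ in $X$, the set $K=\{y,y_1,y_2,\dots\}$ is compact, and $\max_{x\in K}f^+(x,\cdot)$ is a $Q_z$-integrable upper bound for all the $f(y_n,\cdot)$. Fatou's lemma gives $\limsup_nMf(y_n,z)\le Mf(y,z)$.

Thus $aU+\beta Mf$ is Borel on $\Omega$, usc in $(x,y)$, and never $+\infty$. Since $\Gamma(\cdot,z)$ is upper hemicontinuous with compact values, the maximum is attained and is usc in $x$, and $\Gamma(K,z)$ is compact for $K\in\cK$.

For measurability we use the selection theorem of \citet{HPV}: if a correspondence between Borel spaces has a Borel graph and nonempty compact values, and a real Borel function on the graph is usc on each of these values, then the maximum is Borel and is attained by a Borel selection. We apply it to $\arctan(aU+\beta Mf)$, with $\arctan(-\infty)=-\pi/2$.

Finally, \eqref{eq:onestep} follows from $U(x,y,z)\le\psi(x,z)$ and $Mf(y,z)\le p_{\Gamma(K,z),z}(f^+)$ for $x\in K$ and $y\in\Gamma(x,z)$.
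\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:class}]
(a) By induction, $H_nf\le H_ng+\beta^nc$.

(b) Let $e$ be $0$ or $v$, according to the case. Then $e\in\cV$ by Theorem \ref{th:main}. We need only consider plans with $u(\pi)$ finite. By additivity and monotonicity of $\E$,
\[
(1+c)\,u_n(\pi;e)\le u_n(\pi;f)+c\,u_n(\pi;g).
\]
By \eqref{eq:abel}, $u_n(\pi;g)\le\sigma_n(\pi)+H_ng(x_0,z_0)$, so $\limsup_nu_n(\pi;g)\le u(\pi)$. Since $\liminf_nu_n(\pi;e)\ge u(\pi)$, we get $\liminf_nu_n(\pi;f)\ge u(\pi)$.

For bounded $f\in\cS$, use (a) with $g=0$, and then (b) with a constant $g$.
\end{proof}

\section{Limits of the results}\label{app:ex}

All the models below are continuous and deterministic. When $Z$ is a set of integers, the shock is a clock: $z'=z+1$.

\begin{example}[The critical discount factor]\label{ex:crit}
Let $Z$ be a singleton, $X=\R$, $\Gamma(x)=\{-2x\}$ and $U(x,y)=x$. Then $T_\gamma^n0=x\sum_{t<n}(-2\gamma)^t$, so $I=(0,1/2]$. At $\beta=\beta_c=1/2$ the iterates are bounded but alternate between $x$ and $0$, and lifetime utility does not exist for $x\ne0$.

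In contrast, let $X$ be a singleton, $Z=\{1,2,\dots\}$ and $U=2^z/z^2$. Again $\beta_c=1/2$. Now (B6), and hence (A4), holds at $\beta_c$, with $l_t=2^z/(z+t)^2$.
\end{example}

\begin{example}[A finite infinite horizon value is not enough]
Let $X=\{0\}\cup\{1/k:k\ge2\}$ and $Z=\{0,1,\dots\}$. Let $\Gamma(x,0)=X$ and $\Gamma(x,z)=\{x\}$ for $z\ge1$. Put
\[
P_k(s)=\sum_{j=k}^{k^2}\binom{k^2}{j}s^j(1-s)^{k^2-j}.
\]
For $z\ge1$, let $U(1/k,1/k,z)$ be the coefficient of $s^z$ in $P_k$, and let all other returns be zero. Since $s^k$ divides $P_k$, for fixed $z$ only finitely many returns are nonzero, and $U$ is continuous.

At $z=0$, the choice $1/k$ has lifetime utility $P_k(\beta)<1$, and the choice $0$ has utility $0$. By the law of large numbers, $P_k(\beta)\to1$. For $z\ge1$ and $k\ge z$ we have $v(1/k,z)=\beta^{-z}P_k(\beta)$. So for every $\beta\in(0,1)$ all the seminorms $p_{K,z}(v)$ are finite, yet no optimal plan exists from $z=0$.
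\end{example}

\begin{example}[Continuity can fail at every discount factor]\label{ex:disc}
Let $X=[0,1]\cup\{2\}$, $Z=\{0,1,\dots\}$ and $\Gamma(x,z)=\{x,2\}$. Let $U(2,2,z)=0$ and, for $x\le1$,
\[
U(x,x,z)=-x\,z!,\qquad U(x,2,z)=-z! .
\]
Then $-z!\le T_\gamma^n0\le0$ for all $\gamma$. So $\beta_c=\infty$, and the iterates are bounded in $E$ from both sides. Clearly $v(0,0)=0$. From $0<x\le1$, staying forever gives $-\infty$, and moving to $2$ at date $t$ costs at least $\beta^tt!$. Hence $v(x,0)\le-\min_t\beta^tt!<0$, and $v(\cdot,0)$ is discontinuous at $0$.
\end{example}

\end{document}
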